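\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}

\begin{document}
\title[Siegel and Shafarevich in cyclotomic towers]{The theorems of Siegel and Shafarevich in cyclotomic $\Z_\ell$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the finiteness theorems of Siegel and Shafarevich fail over the cyclotomic $\Z_{13}$-extension of $\Q$, and that Faltings's finiteness of isogeny classes fails over every cyclotomic $\Z_\ell$-extension. We also determine, over every number field and for every odd $\ell$, when the tower contains infinitely many solutions of $x+y=1$ in cyclotomic numbers of bounded length.
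\end{abstract}
\maketitle

Write $\Q_{\infty,\ell}$ for the cyclotomic $\Z_\ell$-extension of $\Q$. We prove two theorems.

\begin{theorem}\label{main}
\textup{(a)} There are infinitely many elliptic curves over $\Q_{\infty,13}$, pairwise non-isogenous over $\Qbar$, with good reduction away from $2$ and $13$.

\textup{(b)} Let $\mathcal O$ be the ring of integers of $\Q_{\infty,13}$. There are infinitely many non-proportional pairs $x,y\in\mathcal O[1/13]$ such that
$$x^3+x^2y-4xy^2+y^3\in\mathcal O[1/13]^\times .$$

\textup{(c)} Let $\ell$ be any prime and let $g=\max(1,\lfloor(\ell-3)/4\rfloor)$. There are infinitely many $g$-dimensional abelian varieties over $\Q_{\infty,\ell}$, pairwise non-isogenous over $\Qbar$, with good reduction away from $2$ and $\ell$.
\end{theorem}

The examples are built from cyclotomic units, and the second theorem says how far such constructions reach. A number has \emph{length at most $N$} if it equals
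$$\xi_0\,(1-\xi_1)^{\pm1}\cdots(1-\xi_k)^{\pm1},\qquad k\le N,$$
where the $\xi_i$ are roots of unity of arbitrary orders and $\xi_1,\dots,\xi_k\ne1$. Let $U_N$ be the set of $x$ such that both $x$ and $1-x$ have length at most $N$. Let
$$j(x)=256\,\frac{(x^2-x+1)^3}{x^2(x-1)^2}$$
be the $j$-invariant of the Legendre curve with parameter $x$.

\begin{theorem}\label{class}
Let $K$ be a number field, $\ell$ an odd prime, and $K_\infty$ the cyclotomic $\Z_\ell$-extension of $K$. Put $m=[K(\mu_\ell):K]$ and fix $N\ge9$.

\textup{(a)} $U_N\cap K_\infty$ is infinite if and only if $m\in\{1,2,3,4,6\}$.

\textup{(b)} $j(U_N)\cap K_\infty$ is infinite if and only if $m\in\{1,2,3,4,6,8,12\}$.
\end{theorem}

For $K=\Q$, the odd primes that occur are $3,5,7$ in (a) and $3,5,7,13$ in (b). The finiteness statements concern bounded length only. We do not know, for example, whether Shafarevich's theorem holds for all elliptic curves over $\Q_{\infty,11}$.

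The closest earlier work is that of Siksek and Visser \cite{SV}, who introduced the use of three-term identities among cyclotomic units for these questions. They showed that the theorems of Siegel and Shafarevich fail over $\Q_{\infty,\ell}$ for $\ell=2,3,5,7$. For larger $\ell$ they constructed infinitely many hyperelliptic curves with good reduction away from $2$ and $\ell$, and for certain $\ell$ they proved that the Jacobians lie in infinitely many isogeny classes. As far as we know, no counterexample to the theorem of Siegel, or to that of Shafarevich for elliptic curves, was known for any $\ell\ge11$, and it was not known whether suitable identities exist for such $\ell$.

Theorem \ref{class}(a) shows that there is no such identity with Galois-invariant terms. At $\ell=13$ we instead let the Galois group permute the three terms. It then acts on the resulting unit by $\lambda\mapsto1-1/\lambda$, as in the cubic fields of Shanks \cite{Shanks}, and $j(\lambda)$ still descends.

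\section{The identities}\label{identities}

Let $K$, $\ell$, $m$ be as in Theorem \ref{class}. The group $\mathrm{Gal}(K(\mu_{\ell^\infty})/K_\infty)$ is generated by $\zeta\mapsto\zeta^\omega$, where $\omega\in\Z_\ell^\times$ has order $m$. For $\zeta\in\mu_{\ell^\infty}$ and $a\in\Z_\ell$, put
$$[a]=\zeta^a-\zeta^{-a},\qquad c(a)=\zeta^a+\zeta^{-a}.$$
Then
\begin{equation}\label{diff}
c(a)-c(b)=\left[\frac{a+b}2\right]\left[\frac{a-b}2\right].
\end{equation}
If $a\ne0$ and the order of $\zeta$ is large, then $[a]$ and $c(a)$ have length at most $1$, and they are algebraic integers that are units away from $\ell$. In the constructions below we discard the finitely many $\zeta$ for which one of the factors vanishes.

\begin{lemma}\label{infinite}
Let $A$ and $B$ be products of factors $[a]$ and $c(a)$ with nonzero arguments $a$. Suppose that some argument in $A$ is not a rational multiple of any argument in $B$. Then $A/B$ takes infinitely many values as $\zeta$ varies.
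\end{lemma}
\begin{proof}
The arguments generate a free abelian group $\Lambda\subset\Z_\ell$. Regard $A$ and $B$ as elements of the Laurent polynomial ring $\C[\Lambda]$. Each irreducible factor of $[a]$ or $c(a)$ determines the line $\Q a$, so $A$ and $B$ are not proportional. If $A/B$ took only the values $\gamma_1,\dots,\gamma_k$, then the nonzero element $B\prod(A-\gamma_iB)$ would vanish at every $\zeta\in\mu_{\ell^\infty}$. This contradicts the linear independence of the characters $\zeta\mapsto\zeta^a$.
\end{proof}

When $4\mid m$, let $i\in\Z_\ell^\times$ have order $4$. When $3\mid m$, let $\rho\in\Z_\ell^\times$ have order $3$.

We start with the main case, $m=12$. Define
\begin{align*}
\alpha_0&=[1]\,[i]\,[\rho^2-i\rho]\,[\rho+i\rho^2],\\
\alpha_1&=[\rho]\,[i\rho]\,[1-i\rho^2]\,[\rho^2+i],\\
\alpha_2&=[\rho^2]\,[i\rho^2]\,[\rho-i]\,[1+i\rho].
\end{align*}

\begin{proposition}\label{twelve}
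The automorphism $\zeta\mapsto\zeta^i$ fixes each $\alpha_k$, the automorphism $\tau:\zeta\mapsto\zeta^\rho$ permutes them cyclically, and
$$\alpha_0+\alpha_1+\alpha_2=0.$$
\end{proposition}
\begin{proof}
Multiplying the arguments by $i$ changes $\alpha_0$ into $[i][-1][\rho+i\rho^2][i\rho-\rho^2]$, which equals $\alpha_0$ since $[-a]=-[a]$. Multiplying them by $\rho$ changes $\alpha_k$ into $\alpha_{k+1}$, with indices mod $3$. The two automorphisms commute, so the first fixes all three numbers.

Let $\delta=\rho^2-\rho$, so that $(1+\delta)/2=-\rho$ and $(1-\delta)/2=-\rho^2$. Put
$$c_0=c(1+i),\quad c_1=c(1-i),\quad c_2=c(-1+i\delta),\quad c_3=c(\delta+i).$$
Equation (\ref{diff}) gives
\begin{align*}
c_0-c_1&=[1][i], & c_2-c_3&=[\rho^2-i\rho][\rho+i\rho^2],\\
c_0-c_2&=[-i\rho][1-i\rho^2], & c_3-c_1&=[-\rho][\rho^2+i],\\
c_0-c_3&=[i-\rho][-\rho^2], & c_1-c_2&=[i\rho^2][1+i\rho].
\end{align*}
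The products across the three rows are $\alpha_0,\alpha_1,\alpha_2$. Their sum is
$$(c_0-c_1)(c_2-c_3)+(c_0-c_2)(c_3-c_1)+(c_0-c_3)(c_1-c_2),$$
which vanishes identically.
\end{proof}

Put $\lambda=-\alpha_1/\alpha_0$. Then
\begin{equation}\label{lambda}
1-\lambda=-\alpha_2/\alpha_0,\qquad \tau\lambda=1-1/\lambda .
\end{equation}
Hence $\lambda\in U_8$ and $j(\lambda)\in K_\infty$. The numbers $1,i,\rho,i\rho$ are linearly independent over $\Q$, so $\rho$ is not a rational multiple of any argument in $\alpha_0$. By Lemma \ref{infinite}, $\lambda$ takes infinitely many values.

\medskip\noindent
{\bf Remark.} The relation is the trigonometric case of Weierstrass's three-term identity. Its twelve arguments and their negatives form a root system of type $D_4$ in $\Z[\omega]$, and multiplication by $\omega$ is a Coxeter element of its automorphism group $W(F_4)$.
\medskip

Next suppose only that $\varphi(m)\ge4$, and consider the cross-ratio
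\begin{equation}\label{cross}
\kappa=\frac{(c(1)-c(\omega^2))\,(c(\omega)-c(\omega^3))}{(c(1)-c(\omega^3))\,(c(\omega)-c(\omega^2))}.
\end{equation}
Since $1-\kappa$ is another cross-ratio of the same four numbers, (\ref{diff}) shows that $\kappa\in U_8$. Since $1,\omega,\omega^2,\omega^3$ are linearly independent, $\kappa$ takes infinitely many values by Lemma \ref{infinite}. If $m=8$, the Galois group permutes the four numbers, so $j(\kappa)\in K_\infty$.

The remaining positive cases of Theorem \ref{class} are essentially those of \cite{SV}. We record identities for them in our notation:
\begin{align}
1+c(1)&=[3/2]/[1/2],\label{A1}\\
c(2-i)c(1+2i)-c(2+i)c(1-2i)&=[1][i][1+i][1-i],\label{B2}\\
\prod_{k=0}^2c\bigl(\rho^k(2-\rho)\bigr)-\prod_{k=0}^2c\bigl(\rho^k(2-\rho^2)\bigr)&=\prod_{k=0}^2[\rho^k][\rho^k-\rho^{k+1}].\label{G2}
\end{align}
The last two are the Weyl denominator formulas for $B_2$ and $G_2$. To check them directly, note that both sides of (\ref{B2}) equal $[3][i]-[1][3i]$. If $X=\zeta^2$, $Y=\zeta^{2\rho}$, $Z=\zeta^{2\rho^2}$, then $XYZ=1$ and both sides of (\ref{G2}) equal
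$$(X-Y)(Y-Z)(Z-X)\left(X+Y+Z-X^{-1}-Y^{-1}-Z^{-1}\right).$$

For $m=1,2$, take $x=-c(1)$. For $m=4$, let $x$ be the second product on the left of (\ref{B2}) divided by the first. For $m=3,6$, do the same with (\ref{G2}). In each case $x\in U_9\cap K_\infty$, both $x$ and $1-x$ are units away from $\ell$, and $x$ takes infinitely many values by Lemma \ref{infinite}. This proves the ``if'' parts of Theorem \ref{class}.

\section{The curves}\label{curves}

In this section and the next, $K=\Q$.

Let $\ell=13$. Put $e_k=(\alpha_{k+1}-\alpha_{k+2})/3$ and
$$E_\zeta:\quad Y^2=(X-e_0)(X-e_1)(X-e_2).$$
By Proposition \ref{twelve}, this curve is defined over $\Q(\zeta)\cap\Q_{\infty,13}$, and $e_k-e_{k+1}=-\alpha_{k+2}$. Over $\Q(\zeta)$ it is therefore isomorphic to
$$Y^2=X(X-\alpha_2)(X+\alpha_1).$$
This model is integral, with discriminant $16(\alpha_0\alpha_1\alpha_2)^2$ and $j$-invariant $j(\lambda)$. Good reduction descends through unramified extensions, and $\Q(\zeta)/\Q$ is ramified only at $13$. Hence $E_\zeta$ has good reduction away from $2$ and $13$.

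The polynomial $f(X)=X^3+X^2-4X+1$ has discriminant $13^2$, and a root $\theta$ generates the cubic subfield of $\Q(\mu_{13})$. Proposition \ref{twelve} says that $\alpha_0$ lies in $\Q_{\infty,13}(\theta)$ and has trace $0$ to $\Q_{\infty,13}$. The elements of trace $0$ are spanned by $1/f'(\theta)$ and $\theta/f'(\theta)$, so
$$f'(\theta)\,\alpha_0=x-y\theta\qquad\text{with } x,y\in\Q_{\infty,13}.$$
The left side is an algebraic integer, so $13^2x$ and $13^2y$ lie in $\mathcal O$. Taking norms gives
$$x^3+x^2y-4xy^2+y^3=-13^2\alpha_0\alpha_1\alpha_2\in\mathcal O[1/13]^\times.$$
The ratio $x:y$ determines $\lambda=-\tau\alpha_0/\alpha_0$, so infinitely many ratios occur. This proves Theorem \ref{main}(b).

For part (c) we use the following curves. If $\ell=3,5,7$, take the Legendre curves whose parameters $x$ were found at the end of Section \ref{identities}. If $\ell=2$, take the parameter $x=-\zeta-\zeta^{-1}$, where $\zeta$ has order $2^n\ge8$. Here $x$ and $1-x=\zeta^{-1}(1-\zeta^3)/(1-\zeta)$ are units away from $2$. If $\ell\ge11$, take, as in \cite{SV},
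$$Y^2=\prod_{k=0}^{(\ell-3)/2}\bigl(X-c(\omega^k)\bigr).$$
This curve has genus $\lfloor(\ell-3)/4\rfloor$ and is defined over $\Q_{\infty,\ell}$. By (\ref{diff}), it has good reduction away from $2$ and $\ell$, and the number $\kappa$ of (\ref{cross}) is a cross-ratio of four of its branch points.

Thus each of our families, including $E_\zeta$, consists of double covers of the line with the required good reduction. In each family, a cross-ratio of four branch points has bounded length and takes infinitely many values.

\section{Isogeny classes}

We use two results on an abelian variety $A$ over a number field $k$. By Bogomolov \cite{Bogomolov}, the image of $\mathrm{Gal}(\Qbar/k)$ in $\mathrm{Aut}(T_\ell A)$ contains an open subgroup of the scalars $\Z_\ell^\times$. By Serre \cite{Serre}, after a finite extension of $k$ the image in $\prod_p\mathrm{Aut}(T_pA)$ is the product of its projections.

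\begin{lemma}\label{moduli}
Let $A$ be an abelian variety over $\Qbar$. There is a number field $k_A$ with the following property. If a principally polarized abelian variety is isogenous to $A$ and its field of moduli lies in $\Q_{\infty,\ell}$, then its field of moduli lies in $k_A$.
\end{lemma}
\begin{proof}
Choose a number field $k$ over which $A$ and all homomorphisms $A\to A^\vee$ are defined. By the results just quoted, some $\gamma\in\mathrm{Gal}(\Qbar/k)$ acts on $T_\ell A$ as a scalar $b$ of infinite order and acts trivially on $T_pA$ for $p\ne\ell$. So $\gamma$ preserves every finite subgroup of $A(\Qbar)$.

A polarized abelian variety isogenous to $A$ is determined up to isomorphism by the kernel of an isogeny from $A$ together with the pullback $A\to A^\vee$ of the polarization. Both are fixed by $\gamma$, so $\gamma$ fixes the field of moduli. By the Weil pairing, $\gamma$ acts on $\mu_{\ell^\infty}$ through $b^2$. Its restriction to $\Q_{\infty,\ell}$ is therefore nontrivial, and the fixed field $k_A$ of this restriction is a number field.
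\end{proof}

Take one of the families of Section \ref{curves}, and suppose that infinitely many members with distinct cross-ratios have isogenous Jacobians. By Lemma \ref{moduli} and Torelli's theorem, their fields of moduli lie in one number field. Every conjugate of a cross-ratio over that field is again a cross-ratio of four branch points of the same curve. So the cross-ratios have bounded degree. They also have bounded height, since a number of length at most $N$ has logarithmic Weil height at most $N\log2$. This contradicts Northcott's theorem, and the proof of Theorem \ref{main} is finished.

\section{The arrangement}

To prove the converse statements we need to know which three-term identities exist.

Let $T$ be a complex torus with character group $X$. A \emph{wall} is a set $\{\chi=\xi\}$, where $\chi\in X$ is primitive and $\xi$ is a root of unity. Its \emph{direction} is the line $\Q\chi\subset X\otimes\Q$. Let $u$ be a nonconstant rational function on $T$ such that the divisors of $u$ and $1-u$ are supported on walls. Give each of these walls the \emph{color} $0$, $1$ or $\infty$, according to the value of $u$ along it. Let $D_c$ be the set of directions of the walls of color $c$, and let $V$ be the span of $D_0\cup D_1\cup D_\infty$. The three sets are not assumed to be disjoint.

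\begin{proposition}\label{desmic}
We have $\dim V\le4$. If $\dim V=4$, there is a basis $v_1,\dots,v_4$ of $V$ such that $D_0$ consists of the four lines $\Q v_k$, and $D_1$ and $D_\infty$ consist of the lines $\Q(\pm v_1\pm v_2\pm v_3\pm v_4)$ with an even and an odd number of minus signs, respectively.
\end{proposition}

The bound on $\dim V$ comes down to a theorem of Edelstein and Kelly \cite{EK}, whose short proof we include. The twelve directions form the classical desmic configuration, which Borwein \cite{Borwein} characterized under other hypotheses. Pencils of products of linear forms are studied in \cite{PY}. In our setting the arrangement is periodic, and this lets us finish with Euler's formula, as in Melchior's proof of the Sylvester--Gallai theorem.

\begin{proof}
Let $n=\dim V$; we may assume $n\ge4$. Write $u=A/C$ and $1-u=B/C$, where $A+B=C$ and $A,B,C$ are pairwise coprime Laurent polynomials. Their zero sets are the unions of the walls of the three colors.

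Pull the walls back by the exponential map from $\mathrm{Hom}(X,\R)$ onto the compact torus in $T$, and pass to the quotient $\mathrm{Hom}(V,\R)\simeq\R^n$. We get a locally finite arrangement of colored affine hyperplanes, periodic under a lattice. Where two of $A,B,C$ vanish, so does the third. Therefore:
\begin{itemize}
\item[$(*)$] If two hyperplanes of different colors meet, then their intersection lies in a hyperplane of the third color.
\end{itemize}
Call such an intersection a \emph{mixed flat}. At least two colors occur, since otherwise two of $A,B,C$ are monomials and $n\le1$. The hyperplanes are not all parallel, so a mixed flat exists.

For $z\in\R^n$, the directions of the hyperplanes through $z$ form a finite set $S_z$ of colored points in the projective space $\mathbb P(V)$. By $(*)$, a line through two points of $S_z$ of different colors contains a point of the third color. Let $\Pi$ be a mixed flat through $z$, and let $L\subset\mathbb P(V)$ be the line given by the linear forms that are constant on $\Pi$. It contains points of $S_z$ of all three colors.

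Call a plane $\pi\supset L$ \emph{occupied} if $\pi\setminus L$ meets $S_z$. Joining a point of $\pi\setminus L$ to the points on $L$, we see that $\pi\setminus L$ then contains all three colors. If $\pi$ and $\pi'$ are distinct occupied planes, join a point of $\pi\setminus L$ to a point of $\pi'\setminus L$ of another color. The point of the third color on this line lies in neither plane. Hence:
\begin{itemize}
\item[$(**)$] The span of two occupied planes contains a third occupied plane.
\end{itemize}

\emph{Step 1: $n=4$.} Choose $z\in\Pi$ so that $S_z$ spans $\mathbb P(V)$. Projection from $L$ turns the occupied planes into a finite set spanning $\mathbb P^{n-3}(\R)$. By $(**)$, no line contains exactly two of its points. The Sylvester--Gallai theorem says that such a set is collinear, so $n=4$.

\emph{Step 2: for each mixed flat $\Pi$, all directions of the arrangement lie in three planes through $L$.} Now $\Pi$ is a real plane, and the hyperplanes that cross it cut out a doubly periodic arrangement of lines whose cells are bounded polygons. The lines through a vertex $z$ correspond to the planes occupied at $z$, so there are at least three of them by $(**)$.

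Let $v,e,f$ be the numbers of vertices, edges and cells modulo the periods. Then
$$v-e+f=0,\qquad 2e\ge6v,\qquad 2e\ge3f.$$
Both inequalities must be equalities. So every cell is a triangle and every vertex has degree $6$. Making all triangles equilateral gives a complete, simply connected flat surface, so the triangulation is isomorphic to the regular one. Our lines pass through opposite edges at each vertex, so they correspond to the lines of the regular triangulation. They thus form three families of pairwise disjoint, hence parallel, lines. This proves the claim. The three planes are those occupied at any vertex.

\emph{Step 3: the set $S_z$ at a vertex $z$.} Let $\pi_1,\pi_2,\pi_3$ be the occupied planes and let $V_L\subset V$ be the subspace underlying $L$. Choose vectors $\bar f_1,\bar f_2,\bar f_3\in V/V_L$ with sum $0$ that span the images of the three planes. Represent each point of $\pi_k\setminus L$ by its unique vector with image $\bar f_k$. If $p$ and $q$ are such vectors in different planes and of different colors, then the point of the third color on their line is $-p-q$.

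Suppose that $p\ne p'$ in $\pi_1\setminus L$ have the same color. If $q\in\pi_2\setminus L$ has another color, then $-p'-(-p-q)=q+p-p'$ lies in $\pi_2\setminus L$ and has the color of $q$. Repeating this gives infinitely many points, which is impossible. The same argument applies to $\pi_2$ and $\pi_3$. So $\pi_k\setminus L$ has exactly one point $p_{k,a}$ of each color $a$, and
$$p_{1,a}+p_{2,b}+p_{3,c}=0$$
for every ordering $a,b,c$ of the colors. It follows that $p_{k,a}-p_{k,b}$ is independent of $k$. We can therefore write
$$p_{k,a}=f_k+h_a,\qquad f_1+f_2+f_3=0,\qquad h_0+h_1+h_\infty=0,$$
with $h_a\in V_L$. A point of color $c$ on $L$ is collinear with $p_{1,a}$ and $p_{1,b}$, so it is $h_a-h_b$. Thus $L$ carries exactly three points of $S_z$, the $h_a$ span $V_L$, and $S_z$ consists of the twelve points $f_k+h_a$ and $h_a-h_b$.

Put $v_k=f_k+h_0$ for $k=1,2,3$, and $v_4=h_1-h_\infty$. These are the points of color $0$, and they form a basis. We have
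$$v_1-v_2-v_3+v_4=2(f_1+h_1),\qquad v_1+v_2+v_3+v_4=2(h_0-h_\infty).$$
Permuting $v_1,v_2,v_3$ gives the other points of color $1$, and changing the sign of $v_4$ gives those of color $\infty$. So $S_z$ is the configuration in the statement.

\emph{Step 4: there are no other directions.} Every line joining points of $S_z$ of different colors belongs to a mixed flat with vertex $z$, so Step 2 applies to all these lines. Applied to $L$, it shows that any direction is spanned by a vector $h$ or $f_k+h$ with $h\in V_L$.

In the first case, project from the line through $f_1+h_0$ and $f_2+h_1$. The quotient is identified with $V_L$, and the three occupied planes map to the lines $\Q(h_a-h_b)$. So $\Q h$ is one of these.

In the second case, take $k'\ne k$ and an ordering $a,b,c$ of the colors, and project from the line through $f_{k'}+h_a$ and $f_{k'}+h_b$. The three occupied planes map to the lines spanned by
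$$f_{k'},\qquad f_k-f_{k'},\qquad f_k+2f_{k'}.$$
The vector $f_k+h$ maps to $f_k+\phi_c(h)f_{k'}$, where $\phi_c$ is the linear form with $\phi_c(h_c)=2$ and $\phi_c(h_a)=\phi_c(h_b)=-1$. Hence $\phi_c(h)\in\{-1,2\}$ for each color $c$. Since $\phi_0+\phi_1+\phi_\infty=0$, the value $2$ occurs for exactly one $c$, and $h=h_c$.

So every direction belongs to $S_z$. Finally, suppose that a hyperplane $H$ has a color different from the color $c$ of its direction in $S_z$. Choose a hyperplane through $z$ of color $c$ that is not parallel to $H$. By $(*)$, a third direction is collinear with these two. But in the configuration of Step 3, no line through two points of the same color contains a third point. Hence $D_c$ is exactly the set of points of $S_z$ of color $c$.
\end{proof}

\begin{lemma}\label{reducible}
Suppose $\dim V=4$. An automorphism of $V$ of finite order that preserves each of $D_0,D_1,D_\infty$ has reducible characteristic polynomial.
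\end{lemma}
\begin{proof}
Since it preserves $D_0$, it has the form $v_k\mapsto d_kv_{\pi(k)}$ for a permutation $\pi$. Since it maps $\Q(v_1+v_2+v_3+v_4)$ into $D_1$, the $d_k$ have the same absolute value and an even number of them are negative. Finite order forces $d_k=\pm1$. If $\pi$ is not a $4$-cycle, there is a proper invariant subspace. If $\pi$ is a $4$-cycle, the characteristic polynomial is $t^4-d_1d_2d_3d_4=t^4-1$.
\end{proof}

\section{Solutions of bounded length}

We now prove the ``only if'' parts of Theorem \ref{class}. Assume $m\notin\{1,2,3,4,6\}$, so that $\varphi(m)\ge4$. Let $\mathcal X\subset U_N$ be an infinite set with $j(\mathcal X)\subset K_\infty$. Write $\Phi_m$ for the $m$th cyclotomic polynomial.

\begin{lemma}\label{sigma}
There are $\sigma\in\mathrm{Gal}(\Qbar/K_\infty)$ and an integer $a\ge1$ such that $\sigma$ acts on $\mu_{\ell^\infty}$ through $\omega$, and $h(\sigma)$ kills every root of unity, where
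$$h(t)=(t-1)(t-a)\Phi_m(t).$$
\end{lemma}
\begin{proof}
The cyclotomic character maps $\mathrm{Gal}(\Qbar/K)$ onto an open subgroup of $\prod_p\Z_p^\times$. This subgroup contains an element with $\ell$-component $\omega$, and with it all elements congruent to it modulo some integer $M$. We may therefore take the components at the primes $p\mid M$, $p\ne\ell$, equal to one positive integer $a$, and those at the primes $p\nmid M\ell$ equal to $1$. Any $\sigma$ with this image fixes $K_\infty$, because $\omega$ has finite order.
\end{proof}

Since $\sigma$ fixes $j(x)$, we have $\sigma x=\gamma(x)$ for one of the six linear fractional transformations $\gamma$ that permute $0,1,\infty$. Passing to an infinite subset of $\mathcal X$, we may assume that $\gamma$ is independent of $x$. If $\mathcal X\subset K_\infty$, we take $\gamma$ to be the identity.

We may also assume that the numbers of factors and the exponents in the expressions for $x$ and $1-x$ are independent of $x$. List the roots of unity in the two expressions as a point $P_x\in\mathbb G_m^n$. Let $d=\deg h$ and put
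$$Q_x=(P_x,\sigma P_x,\dots,\sigma^{d-1}P_x)\in\mathbb G_m^{nd}.$$
The companion matrix of $h$ defines an isogeny $s$ of $\mathbb G_m^{nd}$ such that
$$h(s)=0,\qquad s(Q_x)=\sigma(Q_x).$$
There are two fixed rational functions $u$ and $w$, each a coordinate times a product of factors $(1-\text{coordinate})^{\pm1}$, such that $u(Q_x)=x$ and $w(Q_x)=1-x$.

By Laurent's theorem \cite{Laurent}, the Zariski closure of any set of torsion points of a torus is a finite union of torsion translates of subtori. Shrinking $\mathcal X$ again, we may assume that the $Q_x$ are dense in a single translate $Y=Q_{x_0}T$ of a subtorus $T$. None of the factors of $u$ and $w$ vanishes identically on $Y$, and $u$ is nonconstant there. By density, on $Y$ we have
\begin{equation}\label{functional}
u+w=1,\qquad u\circ s=\gamma\circ u.
\end{equation}
Identify $Y$ with $T$ by translation. The first equation shows that the divisors of $u$ and $1-u$ are supported on walls. Let $X$, $D_c$ and $V$ be as in the previous section.

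Density also gives $s(Y)=\sigma(Y)=\sigma(Q_{x_0})T$. Hence $s(T)=T$, and $s$ induces an automorphism $s^*$ of $X\otimes\Q$. The restriction of $u$ to $\sigma(Y)$ is the conjugate by $\sigma$ of its restriction to $Y$. Conjugation changes the roots of unity that define the walls, but not their directions or colors. So the second equation in (\ref{functional}) yields
\begin{equation}\label{permute}
s^*D_c=D_{\gamma^{-1}(c)}\qquad(c=0,1,\infty).
\end{equation}
In particular, $s^*$ preserves $V$.

\begin{lemma}\label{divides}
The characteristic polynomial of $s^*$ on $V$ is divisible by $\Phi_m$.
\end{lemma}
\begin{proof}
Let $T_0\subset T$ be the common kernel of the characters in $X\cap V$. It is a subtorus, since $X\cap V$ is saturated. On a general coset of $T_0$, neither $u$ nor $1-u$ has zeros or poles, so each is a constant times a character. Their sum is $1$, so both are constant. Thus $u$ comes from a function on $T/T_0$ defined over $\Q(Q_{x_0})$. It follows that $x$ lies in the field generated over $\Q(Q_{x_0})$ by the roots of unity
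$$\chi(Q_x/Q_{x_0}),\qquad\chi\in X\cap V.$$

Suppose the lemma is false. Then $(s^*-1)(s^*-a)$ kills $V$, so $(\sigma-1)(\sigma-a)$ kills these roots of unity. Their $\ell$-parts are therefore killed by $(\omega-1)(\omega-a)$, a fixed nonzero element of $\Z_\ell$. So the ramification index of $\ell$ in the abelian field $\Q(x)$ is bounded, and hence so are the ramification indices of $\ell$ in $K(j(x))$.

But $K(j(x))$ is a layer of $K_\infty/K$, and the ramification indices of $\ell$ in these layers tend to infinity. Hence $j(x)$, and with it $x$, has bounded degree. Since $x$ has bounded height, $\mathcal X$ is finite by Northcott's theorem. This is a contradiction.
\end{proof}

Lemma \ref{divides} and Proposition \ref{desmic} give
$$4\le\varphi(m)\le\dim V\le4.$$
Therefore $m\in\{5,8,10,12\}$, and $s^*$ acts on $V$ with finite order and irreducible characteristic polynomial $\Phi_m$.

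If $\gamma$ is the identity, then $s^*$ preserves each $D_c$ by (\ref{permute}), contradicting Lemma \ref{reducible}. This proves (a). In general $\gamma^6$ is the identity, so $(s^*)^6$ preserves each $D_c$. If $m=5$ or $10$, its characteristic polynomial is $\Phi_5$, and Lemma \ref{reducible} is again contradicted. So $m=8$ or $12$, which proves (b) and finishes the proof of Theorem \ref{class}.

\begin{thebibliography}{9}

\bibitem{Bogomolov} F. A. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris S\'er. A--B 290 (1980), A701--A703.

\bibitem{Borwein} P. B. Borwein, \emph{The desmic conjecture}, J. Combin. Theory Ser. A 35 (1983), 1--9.

\bibitem{EK} M. Edelstein and L. M. Kelly, \emph{Bisecants of finite collections of sets in linear spaces}, Canad. J. Math. 18 (1966), 375--380.

\bibitem{Laurent} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984), 299--327.

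\bibitem{PY} J. V. Pereira and S. Yuzvinsky, \emph{Completely reducible hypersurfaces in a pencil}, Adv. Math. 219 (2008), 672--688.

\bibitem{Serre} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013), 541--554.

\bibitem{Shanks} D. Shanks, \emph{The simplest cubic fields}, Math. Comp. 28 (1974), 1137--1152.

\bibitem{SV} S. Siksek and R. Visser, \emph{Curves with few bad primes over cyclotomic $\Z_\ell$-extensions}, Algebra Number Theory 19 (2025), 113--141.

\end{thebibliography}
\end{document}
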